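\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\saw}{saw}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\arabic{section}.\arabic{subsection}}
\newtheorem{theorem}{Theorem}[section]
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

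\title[The second Weyl term of curl]{The second term in the Weyl law\\ for the curl operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the second term in the Weyl asymptotics for the positive and for the negative eigenvalues of $\curl$ on an arbitrary closed oriented Riemannian manifold of odd dimension $n\ge3$.
It is given by the lengths, indices and holonomies of the closed geodesics.
This yields a necessary and sufficient condition for the remainder to be $\oo(\lambda^{n-1})$.
The condition holds if the closed geodesics have measure zero, and we show that the converse fails for some metric on every such manifold.
For $n\equiv3$ mod $4$ every periodic $C^1$-function of mean zero occurs as the second coefficient.
In particular, the numbers of positive and of negative eigenvalues can differ at order $\lambda^{n-1}$.
\end{abstract}
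\maketitle

\section{Introduction}

On an oriented Riemannian $3$-manifold, an eigenfield of $\curl$ with eigenvalue $\lambda\ne0$ describes an electromagnetic oscillation of frequency $|\lambda|$.
The sign of $\lambda$ records its handedness.
The problem of counting such oscillations goes back to Weyl's work on cavity radiation \cite{Weyl}.

B\"ar \cite{Baer} studied it on closed oriented manifolds $M$ of any odd dimension $n=2m+1$, where $\curl$ acts on $m$-forms.
Let $N_+(\lambda)$ and $N_-(\lambda)$ count the eigenvalues in $(0,\lambda]$ and in $[-\lambda,0)$, respectively.
By \cite[Thm.~3.6]{Baer},
\begin{equation}\label{eq:Baer}
N_\pm(\lambda)=\kappa\lambda^n+\OO(\lambda^{n-1}),\qquad
\kappa=\frac{\vol(M)}{2\pi^{m+1}\,n\,m!}.
\end{equation}
Let $\Pi$ be the set of unit vectors tangent to closed geodesics.
Bracchi, Capoferri and Vassiliev \cite[Thm.~1.8]{BCV} recently improved \eqref{eq:Baer} to
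\begin{equation}\label{eq:small}
N_\pm(\lambda)=\kappa\lambda^n+\oo(\lambda^{n-1})
\end{equation}
under the assumptions that $n=3$ and that $\Pi$ has measure zero.
They also showed that, for $n=3$, the first five terms in the mollified expansions of $N_+'$ and $N_-'$ agree.

We remove both assumptions and find the term of order $\lambda^{n-1}$ for every metric in every odd dimension.
We then decide the two questions suggested by these results: whether \eqref{eq:small} forces $\Pi$ to have measure zero, and whether $N_+-N_-$ is always $\oo(\lambda^{n-1})$.
Both answers are negative.

For scalar operators, the analogue of \eqref{eq:small} is due to Duistermaat and Guillemin \cite{DG}.
Safarov \cite{Saf} found the oscillating second term which appears when $\Pi$ has positive measure, see also \cite{SV}.
The form of our asymptotic formula and the method of proof are modelled on his.
It is also known that parallel transport enters the wave group on vector bundles \cite{Den,San,JS}.
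For $\curl$ this holonomy can change the second term completely, as our examples show.
To our knowledge the examples are new.

In Sec.~\ref{sec:2} we use the holonomy of closed geodesics to define two bounded functions $Q_\pm$.
Sec.~\ref{sec:3} contains the required trace formulas.

In Sec.~\ref{sec:4} we prove
$$
N_\pm(\lambda)=\kappa\lambda^n+Q_\pm(\lambda)\lambda^{n-1}+\oo(\lambda^{n-1}).
$$
This holds literally if $Q_\pm$ is uniformly continuous, and up to arbitrarily small shifts of $\lambda$ in general (Theorem~\ref{thm:main}).
We deduce an exact criterion for \eqref{eq:small}, which is satisfied whenever $\Pi$ has measure zero.
If $n\equiv1$ mod $4$, then \eqref{eq:small} fails as soon as the closed geodesics of one length have positive measure.

In Sec.~\ref{sec:5} we construct families of closed geodesics with controlled lengths and holonomies.

In Sec.~\ref{sec:6} we apply this construction.
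If $n\equiv3$ mod $4$ and $q$ is any periodic $C^1$-function of mean zero, then $M$ has a metric with
$$
N_\pm(\lambda)=\kappa\lambda^n\pm q(\pm\lambda)\lambda^{n-1}+\oo(\lambda^{n-1})
$$
for which $\Pi$ has interior points (Theorem~\ref{thm:realize}).
Finally, in every odd dimension $M$ has a metric satisfying \eqref{eq:small} although $\Pi$ has positive measure (Theorem~\ref{thm:Cantor}).

\section{Polarization along closed geodesics}\label{sec:2}

From here on $M$ is closed, oriented and of dimension $n=2m+1\ge3$.
All metrics are smooth.
We identify vectors with covectors and write $SM$ for the unit sphere bundle.
Its Liouville measure $\mu$ has total mass $\vol(M)\vol(S^{n-1})$.
The geodesic flow $\Phi^t$ is extended to $T^*M\setminus0$ so as to commute with dilations.

\subsection{The spectral projections}
On complex $m$-forms put $\curl=*d$ if $m$ is odd and $\curl=i*d$ if $m$ is even.
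This operator is essentially selfadjoint and commutes with the Hodge-Laplacian $\Delta$.
It vanishes on closed forms and satisfies $\curl^2=\Delta$ on coexact forms \cite[Sec.~III]{Baer}.
Hence the spectral projections belonging to its positive and negative eigenvalues are
$$
P_\pm=\tfrac12\big(\curl^2\Delta^{-1}\pm\curl\Delta^{-1/2}\big),
$$
where negative powers of $\Delta$ vanish on harmonic forms.
By \cite{See} they are classical pseudodifferential operators of order $0$.

Let $\xi\in SM$.
The principal symbol of $\curl$ at $\xi$ vanishes on $\xi\wedge\Lambda^{m-1}$.
On $\Lambda^m\xi^\perp$ it is $i*_\perp$ for odd $m$ and $-*_\perp$ for even $m$, where $*_\perp$ is the Hodge-star operator of $\xi^\perp$.
This is an involution.
The principal symbol of $P_\pm$ is the orthoprojection $\pi_\pm(\xi)$ onto its eigenspace $E_\pm(\xi)$ for the eigenvalue $\pm1$.
A reflection of $\xi^\perp$ interchanges the two eigenspaces, so both have dimension $D=\frac12\binom{2m}{m}$.
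We note that $E_\pm(-\xi)=E_\mp(\xi)$ and, since $\vol(S^{n-1})=2^n\pi^mm!/(2m)!$, that
\begin{equation}\label{eq:kappa}
n\kappa=(2\pi)^{-n}D\,\mu(SM).
\end{equation}

\begin{lemma}\label{lem:weights}
Write $\xi^\perp$ as an oriented orthogonal sum of $m$ oriented planes, and let $H$ rotate them by the angles $\theta=(\theta_1,\dots,\theta_m)$.
The eigenvalues of $H$ on $E_\pm(\xi)$ are $e^{i\la w,\theta\ra}$, where $w$ runs through a list $\W_\pm$ of vectors in $\{-1,0,1\}^m$ depending only on $m$.
\begin{enumerate}[(i)]
\item If $m$ is even, then $0$ occurs in $\W_+$ and in $\W_-$.
\item If $m$ is odd, then $\overline{E_+(\xi)}=E_-(\xi)$, $\W_-=-\W_+$, and $0$ does not occur.
Exactly one of the vectors $\pm(1,\dots,1)$ occurs in $\W_+$, and it occurs once.
We call it $w_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_j,\bar z_j$ be the eigenvectors in the $j$th complexified plane.
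Products of $m$ of these vectors form a basis of $\Lambda^m\xi^\perp$ consisting of weight vectors.
The $j$th entry of the weight is zero if and only if the product contains both or neither of $z_j,\bar z_j$.
These two cases occur equally often, so the number of zero entries is even.
The weights $\pm(1,\dots,1)$ have multiplicity one.
For odd $m$ the involution is imaginary, and (ii) follows.

For even $m$ the product of the area forms of $m/2$ of the planes has weight $0$.
It is not an eigenvector of $*_\perp$, so both of its components are nonzero.
\end{proof}

\subsection{The functions $Q_\pm$}
For $\xi\in\Pi$ let $T(\xi)$ be the least period.
It is at least $T_0$, twice the injectivity radius.
Let $\sigma(\xi)$ be the number of conjugate points in $(0,T(\xi)]$, counted with multiplicity.
Parallel transport once around the geodesic is a rotation of $\xi^\perp$.
It induces unitary maps $H_\pm(\xi)$ of $E_\pm(\xi)$.
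Denote the eigenvalues of
$$
W_\pm(\xi)=i^{-\sigma(\xi)}H_\pm(\xi)
$$
by $e^{-i\alpha^\pm_j(\xi)}$, $j=1,\dots,D$.
Let $\saw$ be the $2\pi$-periodic function with $\saw(x)=\pi-x$ on $[0,2\pi)$.

\begin{definition}
We put
$$
Q_\pm(\lambda)=(2\pi)^{-n}\int_\Pi\frac1T\sum_{j=1}^D\saw(T\lambda-\alpha_j^\pm)\,d\mu
$$
and define locally finite complex measures $\nu_\pm$ on $\R$ by
$$
\int f\,d\nu_\pm=(2\pi)^{-n}\sum_{k\in\Z\setminus\{0\}}\int_\Pi f(kT)\tr(W_\pm^k)\,d\mu .
$$
\end{definition}

The functions $Q_\pm$ are bounded.
Since $\saw(x)+x$ is nondecreasing, \eqref{eq:kappa} gives
\begin{equation}\label{eq:Qmon}
Q_\pm(\lambda+u)\ge Q_\pm(\lambda)-n\kappa u\qquad\text{for }u\ge0.
\end{equation}
We write $\hat\rho(t)=\int e^{-it\lambda}\rho(\lambda)\,d\lambda$.
If $\hat\rho\in C_c^\infty(\R)$, then the Fourier series $\saw(x)=\sum_{k\ne0}e^{ikx}/(ik)$ shows
\begin{equation}\label{eq:Qnu}
(\rho'*Q_\pm)(\lambda)=\int\hat\rho(t)e^{it\lambda}\,d\nu_\pm(t).
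\end{equation}
It also shows that $\rho*Q_\pm=0$ if $\hat\rho$ is supported in $(-T_0,T_0)$.

\section{The wave trace}\label{sec:3}

Put $U(t)=e^{-it\sqrt\Delta}$ on $m$-forms.
For $\hat\rho\in C^\infty_c(\R)$ we have
\begin{equation}\label{eq:trace}
(\rho*dN_\pm)(\lambda)=\frac1{2\pi}\int\hat\rho(t)e^{it\lambda}\tr(U(t)P_\pm)\,dt .
\end{equation}

We use the standard description of $U(t)$ as a Fourier integral operator associated with $\Phi^t$.
See \cite{DG}, \cite[Prop.~25.3.3, Sec.~29.1]{Hor} and \cite{SV} for functions, and \cite{Den,San,JS} for bundles.
Its principal symbol is that of the scalar wave group, multiplied by parallel transport along the geodesic.
The last factor arises from the first transport equation because $\Delta-\nabla^*\nabla$ has order $0$.
In detail, let $t_0\ge0$ and $\xi_0\in SM$.
Let $C$ be a scalar pseudodifferential operator of order $0$ with principal symbol $c$, microsupported close to $\xi_0$.
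For $t$ close to $t_0$ the following holds.
\begin{enumerate}[(W1)]
\item If $\Phi^{t_0}\xi_0\ne\xi_0$, then $\tr(U(t)P_\pm C)$ is smooth.
\item If $\Phi^{t_0}\xi_0=\xi_0$, then in suitable coordinates the flow has a generating function $\varphi(t,x,\eta)$, homogeneous of degree $1$ in $\eta$.
This means $\Phi^t(\varphi_\eta,\eta)=(x,\varphi_x)$ and $\varphi_t=-|\varphi_x|$.
Up to a smooth function, the kernel of $U(t)P_\pm C$ is
$$
(2\pi)^{-n}\int e^{i(\varphi(t,x,\eta)-y\cdot\eta)}a(t,x,\eta)\,d\eta
$$
with a classical symbol $a$ of order $0$ supported conically near $\xi_0$.
\item If $\Phi^t\xi=\xi$ and $d_\xi\Phi^t=\id$, then the leading part of $a$ is
$$
a_0(t,\xi)=i^{-\sigma_t}\,c(\xi)\,H_t\,\pi_\pm(\xi).
$$
Here $H_t$ is parallel transport over $[0,t]$, and the Maslov index $\sigma_t$ is the number of conjugate points in $(0,t]$.
\end{enumerate}

\subsection{Nonzero periods}

\begin{lemma}\label{lem:nonzero}
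If $\hat\rho\in C_c^\infty(\R\setminus\{0\})$, then, as $\lambda\to\infty$,
$$
(\rho*dN_\pm)(\lambda)=\lambda^{n-1}\int\hat\rho(t)e^{it\lambda}\,d\nu_\pm(t)+\oo(\lambda^{n-1}).
$$
\end{lemma}

\begin{proof}
By linearity and complex conjugation we may assume that $\hat\rho$ is supported in $t>0$.
Partitions of unity in $t$ and on $SM$ reduce the claim to the one with $P_\pm C$ in place of $P_\pm$ and $c\,d\mu$ in place of $d\mu$, where $\hat\rho$ and $C$ have small supports.
By (W1) we need only consider the situation of (W2).

Substitute $\eta=\lambda r\omega$ with $\xi=(x,\omega)\in SM$ and put $\phi(t,\xi)=\varphi(t,x,\omega)-x\cdot\omega$.
Up to a rapidly decreasing term, \eqref{eq:trace} becomes
$$
(2\pi)^{-n-1}\lambda^n\int\hat\rho(t)\,e^{i\lambda(t+r\phi(t,\xi))}\tr a(t,x,\lambda r\omega)\,r^{n-1}\,dt\,dr\,d\mu(\xi).
$$
Since $\phi_t$ is close to $-1$, the equation $\phi(t,\xi)=0$ has a unique smooth solution $t=S(\xi)$.
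Integration by parts in $t$ disposes of the region where $r$ is not close to $1$.
As a function of $(t,r)$ the phase has the single critical point $t=S$, $r=-1/\phi_t$.
Its Hessian has determinant $-\phi_t^2$ and hence signature $0$.
Stationary phase gives
\begin{equation}\label{eq:statphase}
(2\pi)^{-n}\lambda^{n-1}\int_{SM}e^{i\lambda S}\hat\rho(S)\,\tr a_0(S,\xi)\,|\phi_t(S,\xi)|^{-n}\,d\mu+\OO(\lambda^{n-2}).
\end{equation}

Let $Z$ be the critical set of $S$.
The image under $S$ of the measure $\mu$ on the complement of $Z$ is absolutely continuous.
By the Riemann--Lebesgue lemma this complement contributes $\oo(\lambda^{n-1})$.

By homogeneity, the conditions $t=S(\xi)$ and $\xi\in Z$ together are equivalent to $\varphi_x=\omega$ and $\varphi_\eta=x$, that is, to $\Phi^t\xi=\xi$.
Thus the smooth map $\xi\mapsto\Phi^{S(\xi)}\xi$ is the identity on $Z$, and its differential is the identity at each density point of $Z$.
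As $dS=0$ there, we get $d_\xi\Phi^{S(\xi)}=\id$ for almost all $\xi\in Z$.

Countably many such neighborhoods cover all pairs $(T(\xi),\xi)$.
Hence $d_\xi\Phi^{T(\xi)}=\id$ for almost all $\xi\in\Pi$.
For these $\xi$ all normal Jacobi fields are periodic, so $\sigma_{kT}=k\sigma$.
At almost every $\xi\in Z$ we therefore have $S=kT$ for some $k\ge1$, $\phi_t=-1$ and, by (W3), $\tr a_0=c\tr(W_\pm^k)$.
Inserting this into \eqref{eq:statphase} proves the lemma.
\end{proof}

\subsection{The period zero}
Fix $\chi$ such that $\hat\chi\in C_c^\infty(\R)$ equals $1$ near $0$ and is supported in a sufficiently small subinterval of $(-T_0,T_0)$.
The next lemma is of a familiar type, compare \cite{LS} and, for $n=3$, \cite{BCV}.

\begin{lemma}\label{lem:zero}
As $\lambda\to\infty$ we have $(\chi*dN_\pm)(\lambda)=n\kappa\lambda^{n-1}+\OO(\lambda^{n-3})$.
\end{lemma}

\begin{proof}
For $t_0=0$ the computation above applies with $S\equiv0$.
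The full stationary phase expansion and \eqref{eq:kappa} give
$$
(\chi*dN_\pm)(\lambda)=n\kappa\lambda^{n-1}+b_\pm\lambda^{n-2}+\OO(\lambda^{n-3}).
$$
The left-hand side decreases rapidly as $\lambda\to-\infty$.
The Fourier transform of $\lambda^je^{-s\lambda^2}$ concentrates at $0$ as $s\searrow0$.
Hence replacing $dN_\pm$ by $\chi*dN_\pm$ changes the integral of this function only by $\OO(s^\infty)$.
For $j=1,2$ we obtain
$$
\int\lambda^je^{-s\lambda^2}dN_\pm=a_js^{-\frac{n+j}2}+\tfrac12\Gamma\big(\tfrac{n+j-1}2\big)\,b_\pm\, s^{-\frac{n+j-1}2}+\OO\big(s^{-\frac{n+j-2}2}\big),
$$
where $a_j$ does not depend on the sign.
For $j=1$ the difference of the two integrals is $\tr(\curl e^{-s\Delta})$.
For $j=2$ their sum is $\tr(\curl^2e^{-s\Delta})$.

The heat kernel has the termwise differentiable expansion
$$
(4\pi s)^{-n/2}e^{-d(x,y)^2/4s}\sum_{l\ge0}s^lu_l(x,y),
$$
where $u_0$ is parallel transport times $1+\OO(d(x,y)^2)$, see \cite[Sec.~2.5]{BGV}.
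The first covariant derivatives of $u_0$ and of the Gaussian vanish on the diagonal.
Thus $\tr(\curl e^{-s\Delta})=\OO(s^{1-n/2})$ and so $b_+=b_-$.
The expansion of $\tr(\curl^2e^{-s\Delta})$ contains only powers $s^{l-n/2}$ with $l\in\Z$, and so $b_++b_-=0$.
\end{proof}

\section{Weyl asymptotics}\label{sec:4}

\subsection{The second term}
Put $R_\pm(\lambda)=\lambda^{1-n}(N_\pm(\lambda)-\kappa\lambda^n)$ for $\lambda\ge1$ and $R_\pm(\lambda)=0$ for $\lambda<1$.
By \eqref{eq:Baer} these functions are bounded.

\begin{theorem}\label{thm:main}
Let $M$ be any closed oriented Riemannian manifold of odd dimension $n\ge3$.
For each $\eps>0$ we have, as $\lambda\to\infty$,
$$
Q_\pm(\lambda-\eps)-n\kappa\eps-\oo(1)\le R_\pm(\lambda)\le Q_\pm(\lambda+\eps)+n\kappa\eps+\oo(1).
$$
The same holds with $Q_\pm$ and $R_\pm$ interchanged.
In particular, if $Q_\pm$ is uniformly continuous, then
$$
N_\pm(\lambda)=\kappa\lambda^n+Q_\pm(\lambda)\lambda^{n-1}+\oo(\lambda^{n-1}).
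$$
\end{theorem}

\begin{proof}
We drop the sign and put $F(\lambda)=N(\lambda)-\kappa\max(\lambda,0)^n$, where $N=0$ on the negative axis.
Let $\hat\rho\in C_c^\infty(\R)$.
Since $R$ is bounded,
$$
(\rho*F)(\lambda)=\lambda^{n-1}(\rho*R)(\lambda)+\OO(\lambda^{n-2}).
$$
Decompose
\begin{equation}\label{eq:split}
\rho=\rho*\chi+\rho_1',\qquad \hat\rho_1(t)=\hat\rho(t)\,\frac{1-\hat\chi(t)}{it}\in C_c^\infty(\R\setminus\{0\}).
\end{equation}
All moments of $\rho_1$ vanish, and so do the moments of positive order of $\chi$.
Integrating Lemma~\ref{lem:zero} therefore gives $\chi*F=\OO(\lambda^{n-2})$, whence $\rho*\chi*F=\OO(\lambda^{n-2})$.
Lemma~\ref{lem:nonzero} and \eqref{eq:Qnu} give
$$
\rho_1'*F=\rho_1*dN+\OO(1)=\lambda^{n-1}\big(\rho_1'*Q+\oo(1)\big).
$$
Moreover $\rho_1'*Q=\rho*Q$ because $\chi*Q=0$.
Altogether $\rho*(R-Q)\to0$ as $\lambda\to\infty$.
Such $\rho$ are dense in $L^1(\R)$ and $R-Q$ is bounded, so this holds for all $\rho\in L^1(\R)$.
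In particular,
\begin{equation}\label{eq:average}
\int_\lambda^{\lambda+\eps}(R-Q)\to0 .
\end{equation}

Since $N$ is nondecreasing, we have uniformly for $0\le u\le\eps$
\begin{equation}\label{eq:Rmon}
R(\lambda+u)\ge R(\lambda)-n\kappa u-\OO(\lambda^{-1}).
\end{equation}
Using \eqref{eq:Rmon}, \eqref{eq:average} and \eqref{eq:Qmon} in this order we find
\begin{align*}
R(\lambda)&\le\frac1\eps\int_0^\eps\big(R(\lambda+u)+n\kappa u\big)\,du+\oo(1)\\
&=\frac1\eps\int_0^\eps\big(Q(\lambda+u)+n\kappa u\big)\,du+\oo(1)
\le Q(\lambda+\eps)+n\kappa\eps+\oo(1).
\end{align*}
Averaging over $[\lambda-\eps,\lambda]$ gives the lower bound.
The three relations used here are symmetric in $Q$ and $R$ up to errors $\oo(1)$, which proves the second assertion.
\end{proof}

\begin{example}
On the unit sphere $S^3$ we have $T=2\pi$, $\sigma=4$ and $H_\pm=1$.
Thus $Q_\pm(\lambda)=\frac12-\lambda+\lfloor\lambda\rfloor$.
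This agrees with the eigenvalues $\pm j$, $j\ge2$, of multiplicity $j^2-1$.
On $\mathbb{RP}^3$ we have $T=\pi$, $\sigma=2$ and $H_\pm=-1$.
The holonomy cancels the Maslov factor, and $Q_\pm$ jumps at the even integers.
This again agrees with the spectrum computed in \cite[Sec.~VI]{Baer}.
\end{example}

\subsection{Vanishing of the second term}

\begin{corollary}\label{cor:criterion}
For either sign the following are equivalent:
\begin{enumerate}[(i)]
\item $N_\pm(\lambda)=\kappa\lambda^n+\oo(\lambda^{n-1})$;
\item $Q_\pm(\lambda)\to0$ as $\lambda\to\infty$;
\item $\int f(t)e^{it\lambda}\,d\nu_\pm(t)\to0$ as $\lambda\to\infty$ for all $f\in C_c^\infty(\R)$.
\end{enumerate}
In particular, (i) holds if $\mu(\Pi)=0$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} shows that (i) and (ii) are equivalent, and (ii) implies (iii) by \eqref{eq:Qnu}.
Assume (iii).
By \eqref{eq:split} and \eqref{eq:Qnu} we have $\rho*Q_\pm\to0$ whenever $\hat\rho\in C_c^\infty(\R)$, hence for all $\rho\in L^1(\R)$.
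So the averages of $Q_\pm$ over intervals of any fixed length tend to $0$.
Now \eqref{eq:Qmon} yields (ii).
\end{proof}

\begin{corollary}\label{cor:1mod4}
Let $n\equiv1$ mod $4$ and suppose that $\{\xi\in\Pi\mid T(\xi)=L\}$ has positive measure for some $L$.
Then \eqref{eq:small} fails for both signs.
\end{corollary}

\begin{proof}
For some $j$ the set where $T=L$ and $\sigma\equiv j$ mod $4$ has measure $\delta>0$.
By Lemma~\ref{lem:weights}, $W_\pm$ has the eigenvalue $i^{-j}$ on this set.
All jumps of $\saw$ go upwards.
Hence $Q_\pm$ jumps by at least $(2\pi)^{1-n}\delta/L$ whenever $L\lambda\in j\pi/2+2\pi\Z$, and it cannot tend to $0$.
\end{proof}

\begin{corollary}\label{cor:analytic}
Let $M$ be connected with a real analytic metric.
If some geodesic is not closed, then \eqref{eq:small} holds.
For $n\equiv1$ mod $4$ the converse is also true.
\end{corollary}

\begin{proof}
If $\mu(\Pi)>0$, then one of the critical sets $Z$ in the proof of Lemma~\ref{lem:nonzero} has positive measure.
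We may use analytic coordinates there.
Then $S$ is analytic and hence equal to a constant $L$.
Thus $\Phi^L=\id$ on an open set and therefore everywhere.
So all geodesics are closed, and $T$ takes only values $L/k$.
Both assertions follow from the two previous corollaries.
\end{proof}

\section{Families of closed geodesics}\label{sec:5}

We shall glue Riemannian manifolds along geodesics.
The \emph{tube} of a geodesic segment is a small neighborhood of the zero section of its normal bundle, with the metric pulled back by the exponential map.
Self-intersections of the segment disappear in the tube.
If a local isometry maps the final velocity of one segment to the initial velocity of another, then their tubes fit together smoothly.

\subsection{Removing closed geodesics}
The first lemma is a weak local version of the bumpy metric theorem \cite{Ano}.

\begin{lemma}\label{lem:remove}
Let $g$ be a metric on $M$ and let $K\subset M$ be closed.
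There is a metric which agrees with $g$ to infinite order on $K$ and for which almost every $\xi\in\Pi$ generates a geodesic contained in $K$.
\end{lemma}

\begin{proof}
Choose $f_1,f_2,\ldots\in C_c^\infty(M\setminus K)$ with $\|f_j\|_{C^j}\le2^{-j}$ whose span is $C^1$-dense in this space.
For $s\in[0,1]^{\mathbb N}$ put $g_s=\exp(2\sum s_jf_j)\,g$.
These metrics agree with $g$ to infinite order on $K$.
Identify their sphere bundles by rescaling, fix $\xi$, and let $G(s,t)$ be the image of $\xi$ under the time-$t$ flow of $g_s$.
By Fubini's theorem it suffices to show that, for the product measure, the $g_s$-geodesic $\gamma$ generated by $\xi$ is almost never a closed geodesic leaving $K$.

Suppose that it is one, with least period $T$.
The normal part $Y$ of its variation with respect to $s_j$ solves
$$
Y''+R(Y,\dot\gamma)\dot\gamma=(\nabla f_j)^\perp,\qquad Y(0)=Y'(0)=0.
$$
If $\partial_{s_j}G$ and $\partial_tG$ are linearly dependent at $(s,T)$, then $Y(T)=Y'(T)=0$.
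Integration by parts then gives $\int_0^T\la\nabla f_j,J\ra\,dt=0$ for every normal Jacobi field $J$.

This cannot happen for all $j$.
Indeed, $\gamma$ has only finitely many self-intersections, so there is a simple point $\gamma(t_1)\notin K$ with $0<t_1<T$.
Choose $J$ with $J(t_1)\ne0$.
There is an $f$ supported near $\gamma(t_1)$ whose gradient along $\gamma$ is a nonnegative, nontrivial multiple of $J$.
The integral is positive for $f$, and hence nonzero for some $f_j$.

Thus $s$ lies in one of the Borel sets
$$
B_j=\{s\mid G(s,t)=\xi\text{ and }\partial_{s_j}G\wedge\partial_tG\ne0\text{ for some }t>0\}.
$$
If all coordinates but $s_j$ are fixed, the solutions $(s_j,t)$ of these conditions are isolated and hence countable.
So each $B_j$ is a null set.
\end{proof}

\subsection{Smooth mirrors}
Let $e\in\R^n$ be a unit vector and write points of $\R^n$ as $ze+y$ with $y\perp e$.
Consider a metric
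$$
dz^2+a(z)^2|dy|^2,\qquad a=1\text{ for }z\le0,\quad a'<0\text{ for }z>0,
$$
where $a$ decreases to $0$.
Let a geodesic enter $\{z>0\}$ with velocity $v=\sqrt{1-p^2}\,e+pu$, where $u\perp e$ is a unit vector and $0<p<1$.
It satisfies $a^2\dot y=pu$ and $\dot z^2=1-p^2/a^2$.
So it turns where $a=p$ and comes back to $\{z=0\}$ with velocity $-\sqrt{1-p^2}\,e+pu$.
Let $\tau(p)$ be its travel time and $X(p)u$ its displacement.
We prescribe $X$ by Abel inversion.

\begin{lemma}\label{lem:mirror}
For every smooth function $\psi$ there are a smooth profile $a$ as above and $l>0$ such that, for $p\in[\frac12,\frac34]$,
$$
X(p)=\frac{2lp}{\sqrt{1-p^2}}+\psi(p),\qquad
\tau(p)=\frac{2l}{\sqrt{1-p^2}}+p\psi(p)-\Psi(p),
$$
where $\Psi$ is a primitive of $\psi$.
\end{lemma}

\begin{proof}
Describe the profile by a positive function $w$ on $(0,1)$ through $\zeta=a^2$ and $dz=-a\,w(\zeta)\,d\zeta$.
Put $\A w(s)=\int_s^1w(\zeta)(\zeta-s)^{-1/2}\,d\zeta$.
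Then
$$
X(p)=2p\,\A w(p^2),\qquad \tau(p)-pX(p)=2\int_{p^2}^1\sqrt{\zeta-p^2}\,w(\zeta)\,d\zeta .
$$
Hence $\tau'=pX'$, and the formula for $\tau$ follows from that for $X$.

Let $w_*$ belong to an arbitrary smooth profile.
Then $\A w_*$ is smooth on $(0,1)$.
Choose $\beta\in C_c^\infty(\frac34,1)$ nonnegative with integral $1$ and put
$$
w_1(\zeta)=\frac1{\pi(1-\zeta)}\int_\zeta^1\frac{\beta(t)\sqrt{1-t}}{\sqrt{t-\zeta}}\,dt .
$$
This function is smooth, nonnegative, positive on $[0,\frac34]$ and zero near $1$.
From
$$
\int_s^t\frac{d\zeta}{(1-\zeta)\sqrt{(t-\zeta)(\zeta-s)}}=\frac\pi{\sqrt{(1-t)(1-s)}}
$$
we get $\A w_1(s)=(1-s)^{-1/2}$ for $s\le\frac34$.

Next choose $G\in C_c^\infty(0,\frac34)$ equal to $\psi(\sqrt s)/(2\sqrt s)-\A w_*(s)$ on $[\frac14,\frac9{16}]$, and put $w_2=-\frac1\pi\A(G')$.
This function is smooth and bounded, and it vanishes on $[\frac34,1)$.
Since $\A^2f(s)=\pi\int_s^1f$, we have $\A w_2=G$.

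For large $l$ the function $w=w_*+lw_1+w_2$ is positive.
It equals $w_*$ near $1$, so it defines a smooth profile.
This profile has the required displacement.
\end{proof}

Apply the reflection in the hyperplane $\{z=l\}$ to the outgoing ray.
The resulting ray lies in $\{z\ge2l\}$, on the incoming line translated by $\psi(p)u$.
We may therefore cut the slab $\{0\le z\le2l\}$ out of the tube of a straight line with $\psi(p)=0$ and glue in the tube of the turning geodesic.
At the exit we use this reflection as the gluing map.
We call this \emph{inserting a mirror} with normal $e$.
By rescaling, the slab can be made as thin as we like, and then $\psi$ is multiplied by a constant $\eps>0$.

A turning geodesic lies in a totally geodesic plane parallel to $e$ and $u$.
Vectors orthogonal to this plane are unchanged by parallel transport through the mirror.
Within the plane, parallel transport preserves the orientation and the gluing map reverses it.
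Thus parallel transport through the mirror is the reflection along $e-\la e,v\ra v$.
It depends only on the direction $v$ of the line.

\subsection{Closing up}
Put $p_0=1/\sqrt2$.
Fix a unit vector $v_0\in\R^n$ and an orthogonal decomposition of $v_0^\perp$ into planes $V_1,\dots,V_m$.
Choose unit vectors $u_{2j-1},u_{2j}\in V_j$ enclosing angles $0<\beta_1<\dots<\beta_m<\pi/2$, and put $e_i=(v_0+u_i)/\sqrt2$.
For unit vectors $v$ near $v_0$ let $r_i(v)$ be the reflection of $\R^n$ along $e_i-\la e_i,v\ra v$, and put
$$
H(v)=r_{2m}(v)\cdots r_1(v).
$$
Define $p=p(v)$ and $u=u(v)$ by $v=\sqrt{1-p^2}\,e_1+pu$ as before.
Let $\ell_0$ be a line with direction $v_0$ at distance $\frac12$ from the origin.

The next construction combines Zoll's metrics \cite[Ch.~4]{Besse} with the focusing idea of Luneburg's lens \cite{Lun}.

\begin{lemma}\label{lem:tube}
Let $\psi$ be smooth with $\psi(p_0)=0$ and primitive $\Psi$.
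There is a Riemannian manifold $\mathcal T\cong S^1\times\R^{n-1}$ whose core $\gamma_0$ is a closed geodesic, with the following properties.
The core crosses two hypersurfaces $\Sigma$ and $\Sigma'$ once and transversally.
Here $\Sigma$ is identified with an open subset of $S^{n-1}$.
Near $\Sigma'$ the manifold is a piece of $\R^n$ in which $\Sigma'\subset v_0^\perp$ and $\gamma_0$ runs along $\ell_0$.
There are constants $\eps>0$ and $L_0$ such that a geodesic leaving $\Sigma'$ along a line $\ell$ close to $\ell_0$, with direction $v$,
\begin{enumerate}[(i)]
\item crosses $\Sigma$ at the point $-v$;
\item returns to $\Sigma'$ along the line $\ell+\eps\psi(p)u$;
\item if $\psi(p)=0$, is closed with length $L_0-\eps\Psi(p)$ and holonomy $H(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth $h:[0,\frac\pi2]\to(-1,0]$ with $h(r)=\cos r-1$ for $r\le\frac\pi4$ and $h=0$ near $\frac\pi2$.
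For $t\le1$ let $Y_t$ be $(0,\frac\pi2]\times S^{n-1}$ with the metric
$$
(1+th(r))^2dr^2+\sin^2\!r\;g_{S^{n-1}} .
$$
Near its boundary each $Y_t$ is a round hemisphere.
So any two of them can be glued smoothly by the identity of $S^{n-1}$.
The part $r\le\frac\pi4$ of $Y_1$ is the punctured Euclidean ball of radius $p_0$, with $|x|=\sin r$.

A geodesic with Clairaut constant $b\in(0,1)$ lies in the totally geodesic surface over a great circle, and it turns where $\sin r=b$.
Between the turning point and the boundary it covers the angle
$$
\int_{\arcsin b}^{\pi/2}\frac{b\,(1+th(r))\,dr}{\sin r\sqrt{\sin^2r-b^2}}=\frac\pi2+t\,\delta(b),
$$
where $\delta(b)$ is independent of $t$.
In the same way its length is $\frac\pi2+t\,\delta_1(b)$.

A line $\ell$ near $\ell_0$ defines a geodesic in $Y_1$ whose turning point is the point of $\ell$ closest to the origin.
Starting there, follow the geodesic through
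$$
Y_1,\quad Y_{-1/2},\quad Y_0,\quad Y_{-1/2},\quad Y_1
$$
up to its turning point in the last piece.
The terms with $\delta$ and $\delta_1$ cancel, so the total angle and the total length are $4\pi$.
Hence the geodesic ends on the same line $\ell$.
Parallel transport is trivial orthogonally to the surface.
It is also trivial within the surface, because the orientation given by polar coordinates is reversed four times.

At the entrance to $Y_0$ the angle covered is $(\frac\pi2+\delta)+(\pi-\delta)=\frac{3\pi}2$.
The projection to $S^{n-1}$ starts with direction $v$, so at this moment it is at $-v$.
Let $\Sigma$ be this entrance.

Glue the tubes of the five segments belonging to $\ell_0$ to a closed tube, and let $\Sigma'$ be the piece of $v_0^\perp$ through the starting point.
In the flat part behind $\Sigma'$ insert $2m$ thin mirrors with normals $e_1,\dots,e_{2m}$.
Use the function $\psi$ for the first one and the zero function for the others.
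Properties (i)--(iii) now follow from Lemma~\ref{lem:mirror} and the discussion after it.
As $\det H(v_0)=1$, the tube is orientable and hence diffeomorphic to $S^1\times\R^{n-1}$.
\end{proof}

We fix a thin compact neighborhood $\mathcal T'$ of $\gamma_0$.
Every complete geodesic contained in $\mathcal T'$ then stays $C^1$-close to $\gamma_0$ or to its reverse.
Otherwise, shrinking $\mathcal T'$ and passing to a limit would give a geodesic contained in $\gamma_0$ but not tangent to it.
So Lemma~\ref{lem:tube} applies to all these geodesics, up to the direction of travel.

The map $H(v_0)$ rotates $V_j$ by $2\beta_j$.
Its eigenvalues are simple, so $H(v)$ has smooth rotation angles $\theta(v)=(\theta_1,\dots,\theta_m)$ near $v_0$.
We orient $\mathcal T$ so that they are angles in the sense of Lemma~\ref{lem:weights}.

\begin{lemma}\label{lem:subm}
The map $v\mapsto\theta(v)\in\R^m$ is a submersion at $v_0$.
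\end{lemma}

\begin{proof}
The product $H_j=r_{2j}r_{2j-1}$ rotates a plane $V_j(v)$ by $2\beta_j(v)$, where $\beta_j(v)$ is the angle between the projections of $e_{2j-1}$ and $e_{2j}$ to $v^\perp$.
If $\pi_i$ is the orthoprojection onto $V_i(v)$, then $H_i-\id=\pi_i(H_i-\id)\pi_i$.
Hence $\pi_j(dH_i)\pi_j=0$ at $v_0$ for $i\ne j$, and so $\pi_j(dH)\pi_j=\pi_j(dH_j)\pi_j$.
First order perturbation theory gives $d\theta_j=2\,d\beta_j$ at $v_0$.

With $c=\la e_{2j-1},v\ra$ and $c'=\la e_{2j},v\ra$ we have
$$
\cos\beta_j(v)=\frac{\la e_{2j-1},e_{2j}\ra-cc'}{\sqrt{(1-c^2)(1-c'^2)}} .
$$
Thus $d\beta_j$ vanishes on $V_i$ for $i\neq j$.
In the direction $u_{2j-1}+u_{2j}$ we have $c=c'$ and $dc\ne0$.
There $\cos\beta_j=1-(1-\la e_{2j-1},e_{2j}\ra)/(1-c^2)$ has nonzero derivative.
\end{proof}

\section{Examples}\label{sec:6}

\subsection{Prescribing the second term}

\begin{theorem}\label{thm:realize}
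Let $M$ be a closed oriented manifold of dimension $n\equiv3$ mod $4$.
Let $q:\R\to\R$ be a periodic $C^1$-function of mean zero.
Then $M$ has a metric such that
$$
N_\pm(\lambda)=\kappa\lambda^n\pm q(\pm\lambda)\lambda^{n-1}+\oo(\lambda^{n-1})
$$
and such that the closed geodesics of one fixed length cover a nonempty open subset of $SM$.
\end{theorem}

\begin{proof}
Write $q(\lambda)=q_0(L\lambda)$ with $q_0$ of period $2\pi$.
Put $f=q_0'+\mathrm{const}$, with the constant so large that $f>0$.
Since $\saw'=2\pi\sum_j\delta_{2\pi j}-1$, we have
\begin{equation}\label{eq:sawf}
\frac1{2\pi}\int_0^{2\pi}\saw(x-\alpha)f(\alpha)\,d\alpha=q_0(x),
\end{equation}
both sides having the same derivative and mean zero.

Apply Lemma~\ref{lem:tube} with $\psi=0$.
The geodesics near $\gamma_0$ are closed and have a common length.
Label them by their direction $v$ and their point $y$ on $\Sigma'$.
In these terms the Liouville measure is $\la v,v_0\ra\,dv\,dy\,dt$.
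Choose a neighborhood $V$ of $v_0$ and a closed disc $B\subset\Sigma'$ such that the geodesics with $(v,y)\in V\times B$ lie in $\mathcal T'$.
By Lemma~\ref{lem:subm} we can shrink $V$ and complete $\theta$ to coordinates $(\theta,\zeta)\in\R^m\times\R^m$ on $V$ with $\zeta(v_0)=0$.
After a change of the last coordinate we have $\la v,v_0\ra\,dv=d\theta\,d\zeta$.
For a large multiple $k$ of $4$ and a small $\delta>0$ the compact set
$$
A=\Big\{\theta\in\theta(v_0)+[0,\tfrac{2\pi}k]^m,\quad 0\le\zeta_j\le\delta\,f(-\la w_0,k\theta\ra)^{1/m}\text{ for all }j\Big\}
$$
lies in $V$.
Here $w_0$ is the weight from Lemma~\ref{lem:weights}.

Let $\tilde{\mathcal T}$ be the $k$-fold cover of $\mathcal T$, rescaled so that the lifted geodesics have length $L$.
Let $K\subset\tilde{\mathcal T}$ be the union of the lifts of the geodesics with $(v,y)\in A\times B$.
By Lemma~\ref{lem:tube}~(i), the projection of $K$ meets $\Sigma$ in $-A$, and it meets $\Sigma'$ in $B$.
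Hence every closed geodesic contained in $K$ belongs to this family, up to the direction of travel.

Embed $\tilde{\mathcal T}\cong S^1\times\R^{n-1}$ in $M$, preserving the orientation.
Extend the metric from a neighborhood of $K$ to $M$ and apply Lemma~\ref{lem:remove}.
Up to a null set, $\Pi$ now consists of the velocity vectors of our family and their negatives.
This set has interior points.

All these geodesics have $T=L$.
Their normal Jacobi fields are periodic already in $\mathcal T$, so $\sigma$ is divisible by $k$ and $W_\pm=H_\pm$.
The rotation angles of the holonomy are $\vartheta=k\theta(v)$.
By the choice of $A$ they are distributed on the torus $\R^m/2\pi\Z^m$ with density proportional to $f(-\la w_0,\vartheta\ra)$.
Reversing a geodesic inverts the holonomy and replaces $E_\pm$ by its complex conjugate.
So it does not change the eigenvalues of $H_\pm$.
With the normalized Haar measure $d\vartheta$ we therefore have
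$$
Q_\pm(\lambda)=C\sum_{w\in\W_\pm}\int\saw\big(L\lambda+\la w,\vartheta\ra\big)\,f(-\la w_0,\vartheta\ra)\,d\vartheta ,
$$
where $C>0$ is proportional to the volume of $B$.

If $w$ and $w_0$ are linearly independent, then $(\la w,\vartheta\ra,\la w_0,\vartheta\ra)$ is uniformly distributed on the $2$-torus, and the integral vanishes.
By Lemma~\ref{lem:weights}~(ii) only the terms $w_0\in\W_+$ and $-w_0\in\W_-$ remain.
Since $\saw$ is odd almost everywhere, \eqref{eq:sawf} gives $Q_\pm(\lambda)=\pm Cq(\pm\lambda)$.

Embedding several disjoint copies of $\tilde{\mathcal T}$ multiplies $C$ by their number, and shrinking $B$ decreases $C$ continuously.
So we can arrange $C=1$.
The assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
For $q=\cos$ we obtain
$$
N_+(\lambda)-N_-(\lambda)=2\cos(\lambda)\,\lambda^{n-1}+\oo(\lambda^{n-1}).
$$
So the bound $N_+-N_-=\OO(\lambda^{n-1})$ implied by \eqref{eq:Baer} is optimal in all dimensions $n\equiv3$ mod $4$.
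In the other odd dimensions $N_+=N_-$ by \cite[Sec.~IV]{Baer}.
\end{example}

\begin{example}
For $q=0$ we obtain \eqref{eq:small} in the presence of an open set of closed geodesics of equal length.
Hence Corollary~\ref{cor:1mod4} is false in every dimension $n\equiv3$ mod $4$.
\end{example}

\subsection{Spreading the lengths}
For $n\equiv1$ mod $4$ the holonomy cannot cancel the second term in this way.
We can, however, spread the lengths of the closed geodesics over a Cantor set.

\begin{theorem}\label{thm:Cantor}
Every closed oriented manifold of odd dimension $n\ge3$ has a metric with $\mu(\Pi)>0$ for which \eqref{eq:small} holds for both signs.
\end{theorem}

The proof rests on the following lemma.
Its ingredients are small sets carrying a measure with decaying Fourier transform, compare \cite{Blu}, and the realization of small sets as critical values, compare \cite{BN}.

\begin{lemma}\label{lem:Cantor}
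There is a smooth function $\psi\ge0$ whose zero set $Z$ is compact and has positive measure in every neighborhood of $p_0$, and whose primitive $\Psi$ satisfies
$$
\int_Ze^{-it\Psi(p)}\,dp\to0\qquad\text{as }|t|\to\infty.
$$
\end{lemma}

\begin{proof}
For each large $k$ there are $k^2$ points in $[0,1]$ whose normalized counting measure $\varrho_k$ satisfies
$$
|\hat\varrho_k(t)|\le k^{-1/4}+3/k\qquad\text{for }k\le t\le(k+1)2^{2k+1}.
$$
To see this, choose the points independently and uniformly.
For fixed $t\ge k$ the expectation of $\hat\varrho_k(t)$ has modulus at most $2/k$.
By Hoeffding's inequality a deviation larger than $k^{-1/4}$ has probability at most $4\exp(-k^{3/2}/4)$.
As $\hat\varrho_k$ is $1$-Lipschitz, it suffices to control a grid of mesh $1/k$.
The union bound does this for large $k$.

Let $\varrho$ be the law of $\sum_{k\ge k_0}2^{-k^2}X_k$, where the $X_k$ are independent with laws $\varrho_k$.
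Then $|\hat\varrho(t)|\le|\hat\varrho_k(2^{-k^2}t)|$.
Using this for $k2^{k^2}\le t\le(k+1)2^{(k+1)^2}$ we see that $\hat\varrho$ vanishes at infinity.
In particular, $\varrho$ has no atoms.

The support $C$ of $\varrho$ is covered by $(k!)^2$ intervals of length $2^{1-(k+1)^2}$.
So $C$ is a null set, and at most $(k!)^2$ of its bounded complementary intervals exceed that length.
If we list these intervals $I_1,I_2,\dots$ by decreasing length, then $|I_j|=\OO(j^{-N})$ for every $N$.

The function
$$
\Gamma(x)=p_0+\varrho((-\infty,x])+\sum_jj^{-2}\,\frac{|I_j\cap(-\infty,x]|}{|I_j|}
$$
maps the convex hull of $C$ homeomorphically onto an interval $[p_0,p_1]$.
Put $Z=\Gamma(C)$.
The gaps $\Gamma(I_j)$ have lengths $j^{-2}$, and $\Gamma$ carries $\varrho$ to Lebesgue measure on $Z$.
In particular, $Z$ has positive measure in every neighborhood of $p_0$.

Fix a smooth function which is positive on $(0,1)$ and zero elsewhere.
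Let $\psi$ be a rescaled copy of it on each $\Gamma(I_j)$, with integral $|I_j|$.
The $C^N$-norms $\OO(|I_j|\,j^{2N+2})$ of these copies are summable, so their sum is smooth.
Extend it smoothly so as to be positive outside $[p_0,p_1]$.
Since $C$ is a null set, $\Psi(\Gamma(x))-x$ is constant on $C$.
Thus $\Psi$ carries Lebesgue measure on $Z$ to a translate of $\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cantor}]
Apply Lemma~\ref{lem:tube} to this function $\psi$.
Embed $\mathcal T$ in $M$, extend the metric from a neighborhood of $K=\mathcal T'$, and apply Lemma~\ref{lem:remove}.
The return map in Lemma~\ref{lem:tube}~(ii) preserves $v$, and $u$ is not parallel to $v$.
Hence a geodesic contained in $K$ is closed if and only if $p(v)\in Z$.
In that case $T=L_0-\eps\Psi(p)$.
As $v\mapsto p(v)$ is a submersion, we have $\mu(\Pi)>0$.
For the same reason the image of $\mu|_\Pi$ under $T$ is absolutely continuous with respect to an affine image of $\varrho$.

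For $f\in C_c^\infty(\R)$ the measure $f\nu_\pm$ is therefore a finite sum of complex measures, each absolutely continuous with respect to an affine image of $\varrho$.
The Fourier transform of such a measure vanishes at infinity, because its density can be approximated in $L^1$ by trigonometric polynomials.
Thus condition (iii) of Corollary~\ref{cor:criterion} holds.
\end{proof}

\begin{remark}
The last proof does not use the holonomy.
Together with Safarov's scalar formula \cite{Saf}, it shows that the Laplace--Beltrami operator of this metric has Weyl remainder $\oo(\lambda^{n-1})$ as well.
\end{remark}

\begin{remark}
The metrics of this section are smooth but not analytic.
For analytic metrics Corollary~\ref{cor:analytic} leaves one case, namely $n\equiv3$ mod $4$ with all geodesics closed.
Corollary~\ref{cor:criterion} applies to it, but we do not know whether its conditions can then be satisfied.
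\end{remark}

\end{document}
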